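\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title{Conservative, Globally Divergence-Free, and Provably Positive\\ Central DG Schemes for Ideal MHD Equations}
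\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scheme for ideal magnetohydrodynamics (MHD) should be conservative, keep the magnetic field divergence-free (DF), and be positivity-preserving (PP) for density and pressure. The central discontinuous Galerkin (CDG) schemes of Wu, Jiang, and Shu [{\em SIAM J. Numer. Anal.}, 61 (2023), pp.~250--285] are provably PP, but they are only locally DF, contain a nonconservative source term, and need a CFL number of order $k^{-2}$ for degree $k$. A later globally DF variant guarantees positivity for modified point values and auxiliary averages. We construct explicit CDG schemes of every degree $k\ge1$, on periodic Cartesian meshes in two and three dimensions, in which a single piecewise polynomial is pointwise admissible and globally DF, and conserves mass, momentum, magnetic field, and total energy. The CFL number required for this is $1$ for all $k$. The construction rests on the observation that each magnetic component may be averaged with its own kernel without loss of positivity, provided its energy is averaged with that kernel too. This gives a first-order update with all three properties. Its difference from the high-order update splits into local, conservative, DF pieces, which are activated only if the high-order update is inadmissible. We also prove a Lax--Wendroff theorem and, for ideal gases with $1<\gamma\le2$, a minimum entropy principle.
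\end{abstract}

\section{Introduction}

The subject of this paper is the design of high-order schemes that retain the basic structures of ideal compressible magnetohydrodynamics (MHD). In $d\in\{2,3\}$ space dimensions the equations are
\begin{equation}\label{eq:MHD}
\partial_t\U+\sum_{\ell=1}^d\partial_\ell\F_\ell(\U)=\mathbf 0,\qquad
\U=\begin{pmatrix}\rho\\ \mathbf m\\ \B\\ E\end{pmatrix},\quad
\F_\ell(\U)=\begin{pmatrix}\rho v_\ell\\ v_\ell\mathbf m-B_\ell\B+p_{\rm tot}\be_\ell\\ v_\ell\B-B_\ell\bv\\ v_\ell(E+p_{\rm tot})-B_\ell\,\bv\cdot\B\end{pmatrix}.
\end{equation}
The unknowns are the density $\rho$, the momentum $\mathbf m=\rho\bv\in\mathbb R^3$, the magnetic field $\B\in\mathbb R^3$, and the total energy $E=\rho e+\frac12\rho|\bv|^2+\frac12|\B|^2$. The total pressure is $p_{\rm tot}=p+\frac12|\B|^2$. We assume only that the equation of state $p=p(\rho,e)$ is positive and locally Lipschitz for $\rho,e>0$.

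Solutions are subject to the \emph{divergence-free} (DF) constraint
\begin{equation}\label{eq:DF}
\nabla\cdot\B:=\sum_{\ell=1}^d\partial_\ell B_\ell=0 .
\end{equation}
A piecewise polynomial field is \emph{locally} DF if \eqref{eq:DF} holds in each cell. It is \emph{globally} DF if its normal component is also continuous across faces, so that \eqref{eq:DF} holds in the sense of distributions. Constrained transport \cite{EH,BS,Toth} maintains the constraint at the discrete level. Within the central discontinuous Galerkin (CDG) framework \cite{LSTZ}, globally DF schemes of any order were given in \cite{LXY,LX}.

Solutions must also satisfy $\rho>0$ and $e>0$, and a scheme that guarantees this is called \emph{positivity-preserving} (PP). Wu \cite{Wu18} showed that the positivity of conservative MHD schemes depends on a discrete DF condition. The cellwise scaling limiter of Zhang and Shu \cite{ZS} destroys that condition. The usual way out is to give up conservation, either by adding the Godunov--Powell source term \cite{WS18,WS19} or by resetting the total energy after the magnetic update \cite{BS,CLTX}. This has a price, since nonconservative terms can produce wrong jump conditions at strong shocks \cite{Toth}.

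For CDG methods the basic result is due to Wu, Jiang, and Shu \cite{WJS}. Their main theorem states that a locally DF CDG scheme of degree $k$, with a suitably discretized Godunov--Powell term, has admissible cell averages if
\begin{equation}\label{eq:oldCFL}
\sum_{\ell}\frac{a_\ell\Delta t}{h_\ell}<\frac{\theta}{2L(L-1)},\qquad L=\Big\lceil\frac{k+3}2\Big\rceil .
\end{equation}
Here $h_\ell$ are the mesh sizes, $a_\ell$ are wave speed bounds, and $\theta\in(0,1]$ is the CDG relaxation parameter. They left open the combination of positivity with the globally DF property.

The closest subsequent work is the PosDiv-CDG method of Yan, Cao, and Wu \cite{YCW}, which is globally DF and provably PP at any order. It evolves auxiliary averages of $\B$ and limits point values with respect to them. It then puts the unlimited DF field back at fixed density, velocity, and pressure, which changes the total energy at those points. The resulting values enter both the fluxes and the dissipation term of the cell averages. Thus the states shown to be admissible are modified point values and auxiliary averages, not the values of the DF polynomial solution.

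Other developments address parts of the problem. Optimal cell average decompositions \cite{CDW,DW} improve the constant in conditions like \eqref{eq:oldCFL}, which still depends on $k$. The splitting methods of \cite{DNT,PW} are PP, control the divergence, and conserve energy. They are of second order, have an implicit magnetic step, and treat the Lorentz force in nondivergence form; see \cite{FF} for an explicit relative. The limiter of \cite{LSZ} is conservative but relies on cellwise scaling for pointwise positivity. The fully discrete entropy stable PP schemes of \cite{CWY} are locally DF and keep the source term. (Another globally DF PP DG method, by Liu, Wu, and Yuan, is cited in \cite{CWY}. We have not seen that paper and make no comparison with it.) We know of no answer to the following question.

\begin{center}
\fbox{\parbox{0.9\textwidth}{Can the solution of an explicit high-order MHD scheme be pointwise admissible, globally DF, and conservative in all eight variables, with consistent fluxes and under a CFL condition that does not deteriorate with the order?}}
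\end{center}

We answer it affirmatively for CDG schemes on uniform periodic meshes. The results are as follows.
\begin{itemize}
\item Admissible cell averages are not a sufficient basis for such a scheme. There are globally DF functions with admissible averages that no average-preserving limiter, local or not, can repair (Proposition~\ref{prop:obstruction}).
\item We construct a first-order update that takes high-order admissible, globally DF data to an admissible, globally DF function and is in conservation form (Section~\ref{sec:low}).
\item Our main result, Theorem~\ref{thm:main}, gives CDG schemes of every degree with all three properties under the condition $\sum_\ell a_\ell\Delta t/h_\ell\le\theta$. Compared with \cite{WJS}, the source term is removed, locally DF becomes globally DF, and the factor $2L(L-1)$ in \eqref{eq:oldCFL} disappears. Whenever the unlimited update of Li and Xu \cite{LX} is admissible, it is returned unchanged.
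\item The schemes satisfy a Lax--Wendroff theorem (Corollary~\ref{cor:LW}). For ideal gases with $1<\gamma\le2$ they can also enforce the minimum entropy principle (Theorem~\ref{thm:entropy}).
\end{itemize}

The difficulty lies in passing between cell values, on which positivity can be proved, and DF polynomials. Commuting with the divergence calls for a different averaging kernel for each component of $\B$, whereas the usual convexity argument needs one kernel for the whole state. Lemma~\ref{lem:avg} reconciles the two.

Several of our tools are known. Positivity of the Lax--Friedrichs scheme under a central difference DF condition is due to Wu \cite{Wu18}. The link between such conditions and face-based ones through averaging appears in \cite{Toth}. Blending with a first-order scheme is the principle of flux-corrected transport and convex limiting \cite{Zal,GNPT}; DeVore \cite{DeV} applied it to edge electric fields. Revisiting inadmissible cells until none remains is the idea of a posteriori limiting \cite{CDL}.

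Section~\ref{sec:G} collects the facts on admissible states, and Section~\ref{sec:high} describes the unlimited method. Sections~\ref{sec:low} and~\ref{sec:new} construct and analyze the first-order update and the new schemes. Section~\ref{sec:entropy} treats the entropy bound, and Section~\ref{sec:con} concludes. The paper is theoretical and reports no computations.

\section{Admissible state set and componentwise averaging}\label{sec:G}

The admissible states form the open convex set
\[
G=\Big\{\U:\ \rho>0,\ \ \cE(\U):=E-\frac{|\mathbf m|^2}{2\rho}-\frac{|\B|^2}2>0\Big\},
\]
and $\cE$ is concave on $\{\rho>0\}$. Geometric quasilinearization (GQL) \cite{Wu18,GQL} describes $G$ by affine functions. For $\bv^*,\B^*\in\mathbb R^3$ put $\bn^*=(\frac12|\bv^*|^2,-\bv^*,-\B^*,1)^\top$. If $\rho>0$, then
\begin{equation}\label{eq:phi}
\varphi(\U):=\U\cdot\bn^*+\tfrac12|\B^*|^2=\cE(\U)+\tfrac12\rho|\bv-\bv^*|^2+\tfrac12|\B-\B^*|^2,
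\end{equation}
so that $\cE(\U)=\min_{\bv^*,\B^*}\varphi(\U)$. We use the following known inequality, in the form stated in \cite[Section~2]{WJS}.

\begin{lemma}[Wu \cite{Wu18}]\label{lem:Wu}
Let $\U^+,\U^-\in G$ and $a>\alpha_\ell(\U^+,\U^-)$. Then for all $\bv^*,\B^*\in\mathbb R^3$,
\begin{equation}\label{eq:Wu}
\varphi(\U^+)+\varphi(\U^-)-\frac{\F_\ell(\U^+)-\F_\ell(\U^-)}{a}\cdot\bn^*+\frac{B_\ell^+-B_\ell^-}{a}\,\bv^*\cdot\B^*>0 .
\end{equation}
Here
\begin{gather*}
\alpha_\ell=\max\big\{|v_\ell^+|+\mathcal C_\ell^+,\ |v_\ell^-|+\mathcal C_\ell^-,\ |\bar v_\ell|+\max\{\mathcal C_\ell^+,\mathcal C_\ell^-\}\big\}+\frac{|\B^+-\B^-|}{\sqrt{\rho^+}+\sqrt{\rho^-}},\\
\bar v_\ell=\frac{\sqrt{\rho^+}v^+_\ell+\sqrt{\rho^-}v^-_\ell}{\sqrt{\rho^+}+\sqrt{\rho^-}},\qquad \mathcal C_s=\frac{p}{\rho\sqrt{2e}},\\
\mathcal C_\ell=\frac1{\sqrt2}\bigg[\frac{|\B|^2}\rho+\mathcal C_s^2+\sqrt{\Big(\frac{|\B|^2}\rho+\mathcal C_s^2\Big)^2-\frac{4B_\ell^2\mathcal C_s^2}\rho}\,\bigg]^{1/2}.
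\end{gather*}
\end{lemma}

Note that $\mathcal C_s^2\le\mathcal C_\ell^2\le\mathcal C_s^2+|\B|^2/\rho$.

We call $B_1,\dots,B_d$ the \emph{constrained} components of $\U$, and the other $8-d$ components \emph{unconstrained}. Split every state into $d+1$ parts,
\begin{equation}\label{eq:split}
\U^{(\ell)}:=\big(0,\ \mathbf 0,\ B_\ell\be_\ell,\ \tfrac12B_\ell^2\big)^\top\quad(1\le\ell\le d),\qquad \U^{(0)}:=\U-\sum_{\ell=1}^d\U^{(\ell)} .
\end{equation}

\begin{lemma}[Componentwise averaging]\label{lem:avg}
Let $\{\U_n\}$ be finitely many states in $G$, and let $\omega^0,\dots,\omega^d$ be any $d+1$ probability vectors. Then $\V=\sum_{i=0}^d\sum_n\omega^i_n\U_n^{(i)}$ satisfies
\[
\rho(\V)=\sum_n\omega_n^0\,\rho(\U_n),\qquad \cE(\V)\ge\sum_n\omega_n^0\,\cE(\U_n).
\]
In particular, $\V\in G$.
\end{lemma}

\begin{proof}
The state $\U_n^{(0)}$ has the same density and internal energy as $\U_n$, and its constrained components vanish. This gives the first identity, and also
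\[
\cE(\V)=\cE\Big(\sum_n\omega^0_n\U_n^{(0)}\Big)+\frac12\sum_{\ell=1}^d\Big[\sum_n\omega_n^\ell B_{\ell,n}^2-\Big(\sum_n\omega_n^\ell B_{\ell,n}\Big)^2\Big].
\]
Each bracket is a variance and hence nonnegative. The concavity of $\cE$ bounds the first term from below as claimed.
\end{proof}

\section{Analysis of the unlimited globally DF CDG method}\label{sec:high}

\subsection{Meshes and spaces}
Let $\Omega$ be a periodic box. The primal mesh is uniform, with sizes $h_1,\dots,h_d$ and at least three cells in each direction. The dual mesh is its translate by $\frac12(h_1,\dots,h_d)$. We put $h=\max_\ell h_\ell$ and keep the ratios $h_\ell/h$ fixed. Superscripts $C$ and $D$ refer to the primal and dual meshes. We describe the primal update only, since the dual one follows by exchanging the meshes.

A \emph{ridge} is a mesh entity of dimension $d-2$, that is, a vertex if $d=2$ and an edge if $d=3$. Quantities attached to cells $K$, faces $f$, or ridges $r$ are regarded as functions of the centers of these entities. Define
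\[
\delta_\ell g(x)=\frac{g(x+\frac12h_\ell\be_\ell)-g(x-\frac12h_\ell\be_\ell)}{h_\ell},\qquad
\mu_\ell g(x)=\frac{g(x+\frac12h_\ell\be_\ell)+g(x-\frac12h_\ell\be_\ell)}2 .
\]
A \emph{ridge function} $\Psi$ assigns numbers $\Psi_{j\ell}=-\Psi_{\ell j}$ to each ridge normal to $\be_j$ and $\be_\ell$. Let $\B[\Psi]$ be the field whose $\ell$th component equals $\sum_{j\ne\ell}\delta_j\Psi_{j\ell}$ on the faces normal to $\be_\ell$ and is, in each cell, an affine function of $x_\ell$ alone. Its divergence is $\sum_\ell\sum_{j\ne\ell}\delta_\ell\delta_j\Psi_{j\ell}=0$, so $\B[\Psi]$ is globally DF.

Fix $k\ge1$. Let $\mathbb P^k$ and $\mathbb Q^k$ denote the polynomials of total degree at most $k$ and of degree at most $k$ in each variable. For the constrained components we use a rectangular element $\mathbb X$ of one of two types:
\begin{itemize}
\item Brezzi--Douglas--Marini, for which we set $(\mathbb F,\mathbb D)=(\mathbb P^k,\mathbb P^{k-1})$;
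\item Raviart--Thomas, for which we set $(\mathbb F,\mathbb D)=(\mathbb Q^k,\mathbb Q^k)$.
\end{itemize}
Only the following standard facts are needed \cite[Chapter~2]{BBF}. We have $[\mathbb P^k]^d\subset\mathbb X\subset[\mathbb Q^{k+1}]^d$. Fields in $\mathbb X$ have divergence in $\mathbb D$ and normal traces in $\mathbb F$. The moments of $B_\ell$ against $\mathbb F$ on the two faces normal to $\be_\ell$ and against $\partial_\ell\mathbb D$ in the cell, for $1\le\ell\le d$, are unisolvent.

Let $\mathbb W^C$ be the linear space of functions whose unconstrained components are in $\mathbb P^k$ on each primal cell, and whose constrained components are in $\mathbb X$ on each primal cell and are globally DF. In each direction of a cell $K$, take the midpoint together with the $k+2$ Gauss points of each half interval. Let $\mathbb N_K$ be any closed subset of the closed cell that contains the resulting tensor grid, and call its points \emph{nodes}. Taking the whole cell is allowed, and then positivity will hold everywhere. The set to be preserved is the convex set
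\[
\mathbb A^C=\{\U\in\mathbb W^C:\ \U|_K(x)\in G\ \text{ for all primal cells $K$ and all }x\in\mathbb N_K\}.
\]
The sets $\mathbb W^D$ and $\mathbb A^D$ are defined in the same way.

\subsection{The high-order update}
For a primal cell, face, or ridge $\sigma$, let $\av g_\sigma$ be the mean of $g$ over $\sigma$ computed with the tensor product of the above composite Gauss rules. If $\sigma$ is a point, this is the point value. The rule has positive weights and is exact for degree $2k+3$ in each variable on each half interval. All its points are nodes in the interior of dual cells. For a direction $j$ parallel to $\sigma$ and a polynomial $w$, put
\[
d_j^\sigma(g,w)=\delta_j\av{gw}-\av{g\,\partial_jw}_\sigma ,
\]
where the difference is taken between the two sides of $\sigma$ normal to $\be_j$.

Given $\U\in\mathbb A^D$ and $\tau>0$, we define $\cH\U$ on the primal mesh through its moments. If $u$, $u^H$, and $F_j^u$ are corresponding components of $\U$, $\cH\U$, and $\F_j$, then
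\begin{equation}\label{eq:H}
\av{u^Hw}_\sigma=\av{uw}_\sigma-\tau\sum_{j\parallel\sigma}d_j^\sigma\big(F^u_j(\U),w\big).
\end{equation}
For unconstrained $u$, the entity $\sigma$ is a cell and $w\in\mathbb P^k$. For constrained $u=B_\ell$, either $\sigma$ is a face normal to $\be_\ell$ and $w\in\mathbb F$, or $\sigma$ is a cell and $w\in\partial_\ell\mathbb D$. In the constrained case the flux is
\[
F^u_j=W_{j\ell}:=v_jB_\ell-B_jv_\ell=-W_{\ell j}.
\]
The unlimited forward Euler step is
\begin{equation}\label{eq:VH}
\V^H=(1-\theta)\U^C+\theta\,\cH\U^D,\qquad \theta=\Delta t/\tau\in(0,1],
\end{equation}
where $\tau$ is the parameter called $\tau_{\max}$ in \cite{WJS}. For $d=2$ and the first element, this is the method of \cite{LXY,LX} up to the choice of quadrature. We verify its two basic properties in the present setting.

\begin{lemma}\label{lem:H}
If $\U\in\mathbb A^D$, then $\cH\U\in\mathbb W^C$. Moreover, if $\tau=O(h)$ and $\|\U-\U_{\rm ex}\|_\infty=O(h^{k+1})$ for a smooth periodic function $\U_{\rm ex}$ with values in $G$, then
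\[
\Big\|\cH\U-\U_{\rm ex}+\tau\sum_j\partial_j\F_j(\U_{\rm ex})\Big\|_\infty=O(h^{k+1}).
\]
\end{lemma}

\begin{proof}
Neighboring cells share their face moments, so the normal component is continuous. For $w\in\mathbb D$, Green's formula and \eqref{eq:H} give
\[
\av{w\,\nabla\cdot\B^H}_K=\sum_\ell d_\ell^K(B_\ell^H,w)=\sum_\ell d_\ell^K(B_\ell,w)-\tau\sum_\ell\sum_{j\ne\ell}d_{j\ell}(W_{j\ell},w),
\]
where
\[
d_{j\ell}(g,w)=\delta_j\delta_\ell\av{gw}-\delta_\ell\av{g\,\partial_jw}-\delta_j\av{g\,\partial_\ell w}+\av{g\,\partial_j\partial_\ell w}_K .
\]
The first sum on the right vanishes because $\B$ is globally DF and the quadrature is exact. The second vanishes because $d_{j\ell}$ is symmetric in $j,\ell$ while $W_{j\ell}$ is antisymmetric. Taking $w=\nabla\cdot\B^H$ proves the first claim.

For the second, fix a cell. In \eqref{eq:H}, replace $\U$ and $\F_j(\U)$ by the degree $k$ Taylor polynomials $\mathbf T$ and $\mathbf T_j$ of $\U_{\rm ex}$ and $\F_j(\U_{\rm ex})$. By scaling, this changes the result by $O(h^{k+1})$. The quadrature is now exact and the $B_\ell$ component of $\mathbf T_\ell$ is zero, so the result is exactly $\mathbf T-\tau\sum_j\partial_j\mathbf T_j$. The claim follows from Taylor's theorem.
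\end{proof}

Taking $w=1$ in \eqref{eq:H} gives the conservation and constrained transport forms
\begin{equation}\label{eq:Hform}
\av{\cH\U}_K=\av\U_K-\sum_j\delta_j\Phi_j^H,\qquad
\av{B_\ell^H}_f=\av{B_\ell}_f-\sum_{j\ne\ell}\delta_j\Psi^H_{j\ell},
\end{equation}
where $\Phi^H_j=\tau\av{\F_j(\U)}$ on faces and $\Psi^H_{j\ell}=\tau\av{W_{j\ell}(\U)}$ on ridges. The first identity is asserted for the unconstrained components, and the second for faces $f$ normal to $\be_\ell$.

\subsection{An obstruction}
The Zhang--Shu argument first proves that the cell averages are admissible and then repairs the polynomials without changing these averages. In $\mathbb W^C$ the second step may be impossible.

\begin{proposition}[Admissible averages do not suffice]\label{prop:obstruction}
For every $k\ge1$ there is $\U\in\mathbb W^C$ with all cell averages in $G$ such that no element of $\mathbb A^C$ has the same cell averages.
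\end{proposition}

\begin{proof}
Let $\B=\B[\Psi]$, where $\Psi$ is nonzero on a single ridge $r$ normal to $\be_1$ and $\be_2$, and let $B_3=0$. On each cell set $\rho=1$, $\mathbf m=\mathbf 0$, and $E=\frac12|\av\B_K|^2+\epsilon$ with $\epsilon>0$. All cell averages are then in $G$.

Suppose that an element of $\mathbb A^C$, with magnetic field $\B'$, has these averages. Positivity at the Gauss nodes gives $\av{|\B'-\av\B_K|^2}_K<2\epsilon$. By equivalence of norms, $|\B'-\av\B_K|\le C\sqrt\epsilon$ on every cell $K$. Now let $K$ contain $r$, and let $f$ be the face of $K$ that is normal to $\be_1$ and does not contain $r$. Then $\av{B_1}_K\ne0$, while $\B$ vanishes in the cell on the other side of $f$. For small $\epsilon$ the component $B_1'$ therefore jumps across $f$, a contradiction.
\end{proof}

We will consequently allow the limiter to change cell averages, by means of fluxes.

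\section{A first-order update: PP, globally DF, and conservative}\label{sec:low}

Introduce the one-dimensional convolutions
\begin{gather*}
M_jg(x)=\int_{-1/2}^{1/2}g(x+sh_j\be_j)\,{\rm d}s,\qquad
S_jg(x)=\frac12\int_{-1}^{1}g(x+sh_j\be_j)\,{\rm d}s,\\
R_jg(x)=\frac{h_j}2\int_{-1}^1{\rm sgn}(s)\,(1-|s|)\,g(x+sh_j\be_j)\,{\rm d}s .
\end{gather*}
They commute with each other and with $\partial_\ell$, $\delta_\ell$, and $\mu_\ell$. In the sense of distributions,
\begin{equation}\label{eq:ids}
\partial_jM_j=\delta_j,\qquad \mu_jM_j=S_j,\qquad \partial_jR_j=S_j-I,\qquad R_j1=0 .
\end{equation}
Write $M=\prod_jM_j$ and $S=\prod_jS_j$. A hat on an index means that the corresponding factor is omitted, as in $S_{\hat\ell}=\prod_{j\ne\ell}S_j$ and $M_{\hat\jmath\hat\ell}=\prod_{n\ne j,\ell}M_n$.

For $\U\in\mathbb A^D$ we define $\cL\U$ on the primal mesh in three steps. The splitting \eqref{eq:split} is applied pointwise.

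\medskip\noindent\textbf{Step 1 (averaging).} At the primal cell centers, set
\begin{equation}\label{eq:step1}
\widetilde\U=M\U^{(0)}+\sum_{\ell=1}^dMS_{\hat\ell}\,\U^{(\ell)} .
\end{equation}

\noindent\textbf{Step 2 (Lax--Friedrichs step).} Let $K\pm\be_\ell$ denote the neighbors of $K$. Choose constants
\begin{equation}\label{eq:speed}
a_\ell>\max_K\alpha_\ell\big(\widetilde\U_{K+\be_\ell},\widetilde\U_{K-\be_\ell}\big),
\end{equation}
put $\nu_\ell=a_\ell h_\ell/2$, and set
\begin{equation}\label{eq:step2}
\widehat\U=\widetilde\U-\tau\sum_\ell\delta_\ell\widehat\F_\ell,\qquad \widehat\F_\ell=\mu_\ell\F_\ell(\widetilde\U)-\nu_\ell\,\delta_\ell\widetilde\U .
\end{equation}

\noindent\textbf{Step 3 (reconstruction).} On the cell $K$ with center $x_K$, let $\xi_\ell=(x-x_K)_\ell/h_\ell\in[-\frac12,\frac12]$ and set
\begin{equation}\label{eq:step3}
\cL\U(x)=\widehat\U_K^{(0)}+\sum_{\ell=1}^d\Big(\frac{1-2\xi_\ell}4\,\widehat\U_{K-\be_\ell}^{(\ell)}+\frac12\,\widehat\U_K^{(\ell)}+\frac{1+2\xi_\ell}4\,\widehat\U_{K+\be_\ell}^{(\ell)}\Big).
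\end{equation}

The states $\widetilde\U$ do not depend on $\tau$, so the $a_\ell$ are known before the time step is chosen.

\begin{theorem}[PP and DF properties of the first-order update]\label{thm:low}
Let $\U\in\mathbb A^D$. Then $\widetilde\U_K\in G$ for all $K$. If $\lambda:=\sum_\ell a_\ell\tau/h_\ell\le1$, then $\cL\U\in\mathbb A^C$, and at every point of every cell $K$,
\begin{equation}\label{eq:lower}
\rho(\cL\U)>(1-\lambda)\av\rho_K,\qquad \cE(\cL\U)>(1-\lambda)\av{\cE(\U)}_K .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} At $x_K$, the operator $M$ takes the mean over $K$. The operator $MS_{\hat\ell}$ integrates against the probability density
\[
\frac1{|K|}\,\mathbf 1_{\{|\xi_\ell|<1/2\}}\prod_{j\ne\ell}\frac12\min\Big\{1,\big(\tfrac32-|\xi_j|\big)_+\Big\},
\]
which is in $\mathbb Q^1$ on every primal cell. Each $\U^{(i)}$ is in $\mathbb Q^{2k+2}$ on every dual cell. The composite Gauss rule therefore evaluates \eqref{eq:step1} exactly, and it writes $\widetilde\U_K$ in the form of Lemma~\ref{lem:avg} in terms of nodal values of $\U$. Hence
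\begin{equation}\label{eq:tilde}
\rho(\widetilde\U_K)=\av\rho_K>0,\qquad \cE(\widetilde\U_K)\ge\av{\cE(\U)}_K>0 .
\end{equation}
Since $\widetilde B_\ell=MS_{\hat\ell}B_\ell$, the identities \eqref{eq:ids} give
\begin{equation}\label{eq:DDF}
\beta_\ell:=\mu_\ell\widetilde B_\ell=M_{\hat\ell}SB_\ell,\qquad \sum_\ell\delta_\ell\beta_\ell=MS(\nabla\cdot\B)=0 .
\end{equation}
The functions $M_{\hat\ell}SB_\ell$ are continuous, so the last identity holds at every point.

\emph{Step 2.} Given \eqref{eq:DDF}, we can follow the argument of \cite{Wu18}. With $\lambda_\ell=a_\ell\tau/h_\ell$,
\begin{equation}\label{eq:LFconvex}
\widehat\U_K=(1-\lambda)\widetilde\U_K+\sum_\ell\frac{\lambda_\ell}2\Big(\widetilde\U_{K+\be_\ell}+\widetilde\U_{K-\be_\ell}-\frac{\F_\ell(\widetilde\U_{K+\be_\ell})-\F_\ell(\widetilde\U_{K-\be_\ell})}{a_\ell}\Big).
\end{equation}
Since $a_\ell$ exceeds $|v_\ell|$ at both neighbors, $\rho(\widehat\U_K)>(1-\lambda)\rho(\widetilde\U_K)$. Lemma~\ref{lem:Wu} yields
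\[
\varphi(\widehat\U_K)>(1-\lambda)\varphi(\widetilde\U_K)-\tau(\bv^*\cdot\B^*)\sum_\ell\delta_\ell\beta_\ell=(1-\lambda)\varphi(\widetilde\U_K).
\]
Take for $\bv^*$ and $\B^*$ the velocity and magnetic field of $\widehat\U_K$. Then \eqref{eq:phi} gives $\cE(\widehat\U_K)>(1-\lambda)\cE(\widetilde\U_K)$.

Applying $\mu_\ell$ to the $B_\ell$ component of \eqref{eq:step2}, we obtain
\begin{equation}\label{eq:muB}
\mu_\ell\widehat B_\ell=\beta_\ell-\tau\sum_{j\ne\ell}\delta_j\mu_j\mu_\ell W_{j\ell}(\widetilde\U)+\tau\sum_j\nu_j\delta_j^2\beta_\ell .
\end{equation}
By \eqref{eq:DDF} and the antisymmetry of $W$, it follows that $\sum_\ell\delta_\ell\mu_\ell\widehat B_\ell=0$.

\emph{Step 3.} For each $\ell$, the three weights in \eqref{eq:step3} are nonnegative and sum to one. Lemma~\ref{lem:avg} gives $\rho(\cL\U)=\rho(\widehat\U_K)$ and $\cE(\cL\U)\ge\cE(\widehat\U_K)$ on $K$. Together with Steps 1 and 2, this proves \eqref{eq:lower}.

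The function $\cL\U$ is affine on each cell. Its component $B_\ell^L$ equals $\mu_\ell\widehat B_\ell$ on both sides of each face normal to $\be_\ell$. In each cell its divergence is $\sum_\ell\delta_\ell\mu_\ell\widehat B_\ell=0$. Hence $\cL\U\in\mathbb W^C$.
\end{proof}

The next lemma shows that all three steps only move the conserved quantities between nearby cells. For $0\le i\le d$ and $j\ne i$, put $N_j^i=R_j\prod_{1\le n<j,\ n\ne i}S_n$.

\begin{lemma}[Flux forms]\label{lem:flux}
For all eight components in the first identity, and for all faces $f$ normal to $\be_\ell$ in the second,
\begin{equation}\label{eq:Lform}
\av{\cL\U}_K=\av\U_K-\sum_j\delta_j\Phi_j^L,\qquad
\av{B_\ell^L}_f=\av{B_\ell}_f-\sum_{j\ne\ell}\delta_j\Psi^L_{j\ell}.
\end{equation}
The face fluxes and the ridge function are
\begin{align*}
\Phi_j^L&=\tau\widehat\F_j-\frac{h_j^2}4\,\delta_j\widehat\U^{(j)}-\sum_{\ell\ne j}M_{\hat\jmath}N_j^\ell\,\U^{(\ell)},\\
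\Psi_{j\ell}^L&=\tau\mu_j\mu_\ell W_{j\ell}(\widetilde\U)-\tau\big(\nu_j\delta_j\beta_\ell-\nu_\ell\delta_\ell\beta_j\big)-M_{\hat\jmath\hat\ell}\big(N_j^0B_\ell-N_\ell^0B_j\big).
\end{align*}
\end{lemma}

\begin{proof}
Telescoping the products and using \eqref{eq:ids} gives
\[
S-I=\sum_j\partial_jN_j^0,\qquad S_{\hat\ell}-I=\sum_{j\ne\ell}\partial_jN_j^\ell .
\]
Consequently $\widetilde\U=M\U+\sum_j\delta_j\sum_{\ell\ne j}M_{\hat\jmath}N_j^\ell\U^{(\ell)}$, which is an identity between continuous functions. Averaging \eqref{eq:step3} gives $\av{\cL\U}_K=\widehat\U_K+\frac14\sum_jh_j^2\delta_j^2\widehat\U^{(j)}$. These two formulas and \eqref{eq:step2} prove the first identity.

For the second, start from $\av{B_\ell^L}_f=\mu_\ell\widehat B_\ell$ and \eqref{eq:muB}. By \eqref{eq:DDF},
\[
\sum_j\nu_j\delta_j^2\beta_\ell=\sum_{j\ne\ell}\delta_j\big(\nu_j\delta_j\beta_\ell-\nu_\ell\delta_\ell\beta_j\big).
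\]
In the same way, $\nabla\cdot\B=0$ gives $(S-I)B_\ell=\sum_{j\ne\ell}\partial_j(N_j^0B_\ell-N_\ell^0B_j)$. Applying $M_{\hat\ell}$, we obtain
\[
\beta_\ell=M_{\hat\ell}B_\ell+\sum_{j\ne\ell}\delta_jM_{\hat\jmath\hat\ell}\big(N_j^0B_\ell-N_\ell^0B_j\big)
\]
almost everywhere. It remains to evaluate this at the center of $f$. The field $\B$ is a finite sum of products of univariate piecewise polynomials, whose breakpoints are the dual interfaces. In each term above, every coordinate is either convolved with a bounded kernel or evaluated at a primal interface, which is not a breakpoint. All terms are therefore continuous near the center of $f$, and the identity holds there. Finally, $M_{\hat\ell}B_\ell=\av{B_\ell}_f$ at that point.
\end{proof}

\section{New CDG schemes: provably PP, globally DF, and conservative}\label{sec:new}

A convex combination of $\cH\U$ and $\cL\U$ with a cell-dependent coefficient is in general neither conservative nor globally DF. We therefore split their difference into pieces that have both properties.

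For a primal vertex $z$, let $\omega_z$ be the union of the $2^d$ primal cells that contain $z$. The point $z$ is the center of a dual cell; let $\Lambda_z$ be the block of $9^d$ dual cells centered there. For $\U\in\mathbb A^D$, let $\osc_z\U$ be the maximum of $|\U-\U(z)|$ over the nodes of the cells in $\Lambda_z$. Given a compact set $G_0\subset G$, we say that $\U$ is \emph{$G_0$-valued near $z$} if its values at these nodes lie in $G_0$. From now on, the constants $C$ and $c$ depend only on $G_0$, $k$, $d$, the mesh ratios, and the equation of state.

\begin{lemma}[Localization]\label{lem:loc}
Under the hypotheses of Theorem~\ref{thm:low}, there are explicit functions $\bP_z\in\mathbb W^C$ such that
\begin{equation}\label{eq:loc}
\cL\U-\cH\U=\sum_z\bP_z,\qquad {\rm supp}\,\bP_z\subset\omega_z,\qquad \int_\Omega\bP_z\,{\rm d}x=\mathbf 0 .
\end{equation}
If $\U$ is $G_0$-valued near $z$, then on $\omega_z$ and on the faces contained in it,
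\begin{equation}\label{eq:locest}
|\bP_z|+|\cH\U-\U(z)|\le C\osc_z\U,\qquad \big|\Phi_j^L-\tau\F_j(\U(z))\big|\le Ch\osc_z\U .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Z=\cL\U-\cH\U\in\mathbb W^C$, $\Phi=\Phi^L-\Phi^H$, and $\Psi=\Psi^L-\Psi^H$. By \eqref{eq:Hform} and \eqref{eq:Lform}, the unconstrained components of $\Z$ have cell means $-\sum_j\delta_j\Phi_j$. Its normal magnetic components have face means $-\sum_{j\ne\ell}\delta_j\Psi_{j\ell}$. We assign a piece of $\Z$ to each ridge, face, and cell. Below, $\mathbf 1_\sigma$ is the grid function that equals one on the entity $\sigma$ and zero on all others.

\emph{Ridges.} Let $\Z_r$ have constrained part $-\B[\Psi\mathbf 1_r]$ and zero unconstrained part. It is supported in the four cells around $r$.

\emph{Faces.} Let $f$ be normal to $\be_\ell$. The unconstrained part of $\Z_f$ is that of the piecewise constant function $-\delta_\ell(\Phi_\ell\mathbf 1_f)$. To define the constrained part, let $g$ be the trace on $f$ of the $B_\ell$ component of $\Z$, minus its mean. On each of the two cells $K$ adjacent to $f$, we seek a DF field $\mathbf X\in\mathbb X$ with $X_\ell=g$ on $f$ and zero normal trace on the other faces.

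These traces fix the face moments. They also define the functional $w\mapsto\int_{\partial K}w\,\mathbf X\cdot\bn$ on $\mathbb D$, where $\bn$ is the outer normal. Since $g$ has mean zero, this functional vanishes on constants, so it is a linear functional of $\nabla w$. Extend it from $\nabla\mathbb D$ to $\prod_j\partial_j\mathbb D$ by zero on the $L^2(K)$-orthogonal complement, and use the extension as the interior moments of $\mathbf X$. Then $\int_Kw\,\nabla\cdot\mathbf X=0$ for all $w\in\mathbb D$, so $\mathbf X$ is DF. We take these two fields, extended by zero, as the constrained part of $\Z_f$. By linearity and scaling, $\|\mathbf X\|_\infty\le C\|g\|_\infty$.

\emph{Cells.} The remainder $\Z-\sum_r\Z_r-\sum_f\Z_f$ belongs to $\mathbb W^C$. Its normal magnetic traces vanish, and so do the cell means of its unconstrained components. Its restriction $\Z_K$ to a cell, extended by zero, is therefore in $\mathbb W^C$.

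Each $\Z_\sigma$ lies in $\mathbb W^C$ and is supported in the cells that contain $\sigma$. Its unconstrained components have integral zero by construction. So do its constrained components, because a compactly supported, globally DF field satisfies $\int X_\ell=\int\mathbf X\cdot\nabla x_\ell=0$. An entity $\sigma$ has $2^{\dim\sigma}$ vertices, so \eqref{eq:loc} holds with
\[
\bP_z=\sum_{\sigma\ni z}2^{-\dim\sigma}\,\Z_\sigma .
\]

It remains to prove \eqref{eq:locest}. Write $\U_0=\U(z)$ and $\eta=\osc_z\U$. For given $a_\ell$ and $\tau$, all quantities on $\omega_z$ depend only on the values of $\U$ in the box $\{|x_\ell-z_\ell|\le4h_\ell\text{ for all }\ell\}\subset\Lambda_z$. Equivalence of norms on $\mathbb Q^{k+1}$ gives $|\U-\U_0|\le C\eta$ on $\Lambda_z$. Since $\eta$ is bounded, also $|\U^{(i)}-\U_0^{(i)}|\le C\eta$, and thus $|\widetilde\U-\U_0|\le C\eta$ at the cells involved.

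By \eqref{eq:tilde}, these states and $G_0$ lie in a compact convex subset of $G$ that is determined by $G_0$. On that subset the fluxes are Lipschitz and $\mathcal C_s\ge c$. Hence $a_\ell\ge c$, and $\lambda\le1$ implies $\tau\le Ch$ and $\tau\nu_\ell\le h_\ell^2/2$. The operators $\delta_j$, $R_j$, and $d_j^\sigma(\cdot,w)$ annihilate constants, and $\|R_jg\|_\infty\le h_j\|g\|_\infty$. The defining formulas now give, in turn,
\begin{gather*}
|\widehat\U-\U_0|+|\cL\U-\U_0|+|\cH\U-\U_0|\le C\eta,\\
|\Phi_j^\sharp-\tau\F_j(\U_0)|+|\Psi^\sharp_{j\ell}-\tau W_{j\ell}(\U_0)|\le Ch\eta,\qquad \sharp\in\{L,H\}.
\end{gather*}
Thus $|\Z|\le C\eta$ and $|\Phi|+|\Psi|\le Ch\eta$ on $\omega_z$, so that every $\Z_\sigma$ is bounded there by $C\eta$.
\end{proof}

We can now define the scheme. Let $\V^H$ be given by \eqref{eq:VH}, let $\bP_z$ be the pieces associated with $\U^D$, and set
\[
\V^L=(1-\theta)\U^C+\theta\,\cL\U^D,\qquad \V(\kappa)=\V^H+\theta\sum_z\kappa_z\bP_z,\quad \kappa_z\in[0,1].
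\]
Choose $\epsilon>0$ no larger than any nodal value of $\rho(\V^L)$ or $\cE(\V^L)$, and let $G^\epsilon=\{\rho\ge\epsilon,\ \cE\ge\epsilon\}$. For each cell define
\begin{equation}\label{eq:sK}
s_K=\min\big\{s\in[0,1]:\ (1-s)\V^H+s\V^L\in G^\epsilon\ \text{ on }\mathbb N_K\big\}.
\end{equation}
This is the scaling parameter of \cite{ZS}, with $\V^L$ in place of the cell average. Call a cell \emph{troubled} if $\V(\kappa)\notin G$ at one of its nodes.

\begin{quote}
\textbf{Limiter.} Start with $\kappa=0$. While there is a troubled cell $K$, replace $\kappa_z$ at all vertices $z$ of $K$ by the common value $\max\{s_K,\max_{z'\in K}\kappa_{z'}\}$. When no troubled cell is left, return $\V^C=\V(\kappa)$.
\end{quote}

\begin{theorem}[PP, DF, and conservation properties of the new CDG method]\label{thm:main}
Let $d\in\{2,3\}$, $k\ge1$, $\U^C\in\mathbb A^C$, and $\U^D\in\mathbb A^D$. Let the $a_\ell$ satisfy \eqref{eq:speed} on both meshes, and assume that
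\begin{equation}\label{eq:CFL}
\sum_{\ell=1}^d\frac{a_\ell\Delta t}{h_\ell}\le\theta,\qquad \theta=\frac{\Delta t}\tau\in(0,1].
\end{equation}
Then the limiter stops after finitely many steps. The updated solution $\V^C$ has the following properties, and so does $\V^D$ with the meshes exchanged.
\begin{enumerate}
\item[\rm(i)] \emph{Positivity and divergence.} We have $\V^C\in\mathbb A^C$. That is, its magnetic field is globally DF, and its nodal values, hence also its cell averages, lie in $G$.

\item[\rm(ii)] \emph{Conservation.} There are single-valued face fluxes $\mathcal F_\ell$ such that, for all eight components,
\begin{equation}\label{eq:cons}
\av{\V^C}_K=(1-\theta)\av{\U^C}_K+\theta\av{\U^D}_K-\Delta t\sum_\ell\delta_\ell\mathcal F_\ell .
\end{equation}
Hence $\int_\Omega(\V^C+\V^D)=\int_\Omega(\U^C+\U^D)$. If $\int_\Omega\U^C=\int_\Omega\U^D$, then each integral is conserved separately.

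\item[\rm(iii)] \emph{Consistency.} Let $f$ be a face normal to $\be_\ell$, and let $\U^D$ be $G_0$-valued near all vertices of $f$. Then for each such vertex $z$, whatever the values of $\kappa$,
\[
\big|\mathcal F_\ell(f)-\F_\ell(\U^D(z))\big|\le C\,\frac h\tau\,\max_{z'\in f}\osc_{z'}\U^D .
\]

\item[\rm(iv)] \emph{Accuracy.} If $\V^H\in\mathbb A^C$, then $\V^C=\V^H$. In general, suppose that $\U^D$ is $G_0$-valued near all vertices of the cells touching $K$, and let $\eta_K$ be the largest value of $\osc_z\U^D$ at these vertices. Then
\[
\|\V^C-\V^H\|_{L^\infty(K)}\le C\,\theta\,\eta_K\max_{K'}s_{K'},
\]
and $\V^C=\V^H$ on $K$ if $\eta_K\le c$, regardless of the solution elsewhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{eq:CFL} says that $\lambda\le1$. By Theorem~\ref{thm:low} and convexity, $\V^L\in\mathbb A^C$. Hence $\epsilon$ exists, and $s_K$ is well defined because $G^\epsilon$ is closed.

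On a cell $K$, only the pieces $\bP_z$ with $z\in K$ can be nonzero. If $\kappa_z=t$ at all vertices of $K$, then \eqref{eq:loc} gives
\[
\V(\kappa)=(1-t)\V^H+t\V^L\quad\text{on }K .
\]
For $t\in[s_K,1]$ the nodal values of this function lie in the convex set $G^\epsilon$. A cell is therefore not troubled immediately after it has been treated. It follows that every step strictly increases some $\kappa_z$, and no step decreases any. All $\kappa_z$ stay in the finite set $\{0\}\cup\{s_K\}_K$, so the limiter stops.

(i) By Lemmas~\ref{lem:H} and~\ref{lem:loc}, $\V(\kappa)\in\mathbb W^C$ for every $\kappa$. On exit no cell is troubled.

(ii) The means of $\bP_z$ over the $2^d$ cells of $\omega_z$ sum to zero. Fix a spanning tree of the face adjacency graph of these cells, and eliminate its leaves one at a time. This produces fluxes $\Gamma_{z,\ell}$, supported on faces that contain $z$, such that
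\[
\av{\bP_z}_K=\sum_\ell\delta_\ell\Gamma_{z,\ell},\qquad |\Gamma_{z,\ell}|\le2^dh\,\|\bP_z\|_\infty .
\]
By \eqref{eq:loc} we also have $\V(\kappa)=\V^L-\theta\sum_z(1-\kappa_z)\bP_z$. Lemma~\ref{lem:flux} now gives \eqref{eq:cons} with
\begin{equation}\label{eq:numflux}
\mathcal F_\ell(f)=\frac1\tau\Big(\Phi_\ell^L(f)+\sum_{z\in f}(1-\kappa_z)\,\Gamma_{z,\ell}(f)\Big).
\end{equation}
Summation over the cells yields $\int_\Omega\V^C=(1-\theta)\int_\Omega\U^C+\theta\int_\Omega\U^D$. This and its dual counterpart prove the statements on the integrals.

(iii) Insert \eqref{eq:locest} and the bound on $\Gamma_{z,\ell}$ into \eqref{eq:numflux}.

(iv) If $\V^H\in\mathbb A^C$, the limiter stops at $\kappa=0$. The estimate follows from \eqref{eq:locest} and $\kappa_z\le\max_{K'}s_{K'}$. For the last claim, let $K'$ touch $K$ and let $z'$ be a vertex of $K'$. For every $\kappa$, \eqref{eq:locest} gives
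\[
\Big|\cH\U^D+\sum_z\kappa_z\bP_z-\U^D(z')\Big|\le C\eta_K\quad\text{on }K'.
\]
If $C\eta_K<{\rm dist}(G_0,\partial G)$, then $\cH\U^D+\sum_z\kappa_z\bP_z$ takes values in $G$ on $K'$. Its convex combination with $\U^C$ is then admissible at the nodes of $K'$. Thus no cell touching $K$ is ever troubled, and $\kappa_z$ remains zero at all vertices of $K$.
\end{proof}

\begin{remark}[The CFL condition]
The right side of \eqref{eq:oldCFL} is $\theta/4$ for $k=1$, $\theta/12$ for $k=2,3$, and $\theta/24$ for $k=4,5$. In \eqref{eq:CFL} it is $\theta$ for every $k$. Both conditions use the function $\alpha_\ell$, but at different states, so the two sets of speeds need not be ordered for rough data. For smooth data they agree up to $O(h)$. The gain is possible because our limiter may change cell averages. The linear stability limit of the underlying CDG method is a separate restriction, which Theorem~\ref{thm:main} does not relax.
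\end{remark}

\begin{remark}[Accuracy]
Where $\U^D$ uniformly approximates a smooth solution with positive density and pressure, $\eta_K\to0$ as $h\to0$. On fine meshes the limiter is then inactive there, even if it is active at a distant shock, and the local error is that of Lemma~\ref{lem:H}. Small violations also lead to small parameters. If $\rho(\V^H)\ge\epsilon$ and $\cE(\V^H)\ge\epsilon-\eta$ on $\mathbb N_K$ for some $\eta>0$, then concavity gives
\[
s_K\le\frac{\eta}{\eta+\min_{\mathbb N_K}\cE(\V^L)-\epsilon}.
\]
We do not claim order $k+1$ uniformly as the exact density or pressure tends to zero.
\end{remark}

\begin{remark}[Cost]
The limiter requires no global system to be solved. The proof remains valid if each $s_K$ is replaced by a larger number in $[0,1]$. If the $s_K$ are rounded up to $J$ positive levels, each $\kappa_z$ changes at most $J$ times. The number of steps is then at most $J$ times the number of cells.
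\end{remark}

\begin{remark}[Time stepping and initial data]
The set $\mathbb A^C\times\mathbb A^D$ is convex. Strong-stability-preserving (SSP) Runge--Kutta and multistep methods \cite{GST} therefore inherit positivity, the DF property, and conservation, provided each Euler substep is limited and satisfies \eqref{eq:CFL}. For smooth admissible DF initial data, the interpolants defined by exact moments lie in $\mathbb A^C$ and $\mathbb A^D$ once $h$ is small. For any DF data with values in a compact subset of $G$, Steps 1 and 3 provide starting values with the correct integrals, because Lemma~\ref{lem:avg} holds equally for probability measures.
\end{remark}

Properties (ii) and (iii) yield a theorem of Lax--Wendroff type \cite{LW}. In particular, the limiter cannot produce wrong jump conditions in the limit.

\begin{corollary}[Limits are weak solutions]\label{cor:LW}
Apply the scheme with forward Euler or a fixed SSP Runge--Kutta method on a sequence of meshes with $h\to0$. Assume that every Euler substep satisfies \eqref{eq:CFL} with $\tau\ge c_0h$ for a fixed $c_0>0$, and that all nodal values stay in a compact set $G_0\subset G$. Suppose that $\U_h^C$ and $\U_h^D$, taken piecewise constant in time, converge to $\U$ in $L^1(\Omega\times(0,T))$, and that their initial values converge to $\U^0$ in $L^1(\Omega)$. Then $\U$ is a weak solution of \eqref{eq:MHD} and \eqref{eq:DF} with initial data $\U^0$.
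\end{corollary}

\begin{proof}
The constraint \eqref{eq:DF} passes to the limit directly. By equivalence of norms, $|K|\osc_z\U_h^D\le C\inf_{\mathbf c\in\mathbb R^8}\int_{\Lambda_z}|\U_h^D-\mathbf c|$. Therefore
\begin{equation}\label{eq:osc0}
\int_0^T\sum_z|K|\osc_z\U_h^D\,{\rm d}t\le C\|\U_h^D-\U\|_{L^1}+C\sup_{|y|\le Ch}\|\U(\cdot+y,\cdot)-\U\|_{L^1}\to0 .
\end{equation}
So the function equal to $\U_h^D(z)$ on the dual cell centered at $z$ tends to $\U$ in $L^1$, and it takes values in $G_0$. By (iii) and \eqref{eq:osc0}, the fluxes $\mathcal F_\ell$, extended as piecewise constants, tend to $\F_\ell(\U)$ in $L^1$. The same holds on the other mesh.

Consider first forward Euler. Let $\zeta$ be smooth, periodic in $x$, and zero near $t=T$. Let $\zeta^C$ and $\zeta^D$ be the piecewise constant interpolants of $\zeta(\cdot,t_{n+1})$ at the cell centers. Multiply \eqref{eq:cons} and its dual counterpart by these functions, and sum by parts:
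\begin{align*}
&\int_\Omega\zeta^C(\U^{C,n+1}-\U^{C,n})+\int_\Omega\zeta^D(\U^{D,n+1}-\U^{D,n})\\
&\qquad=\theta\int_\Omega(\zeta^C-\zeta^D)(\U^{D,n}-\U^{C,n})+\Delta t\sum_\ell\sum_{f\perp\be_\ell}|K|\,\mathcal F_\ell\,\delta_\ell\zeta .
\end{align*}
Here $f$ runs over the faces of both meshes. Since $\theta h\le\Delta t/c_0$, the first term on the right is $O(\Delta t)\|\U^{D,n}-\U^{C,n}\|_{L^1(\Omega)}$, and its sum over $n$ tends to zero. Sum over $n$, use $\Delta t\le\tau\le Ch$, and let $h\to0$. After division by two we obtain
\[
\int_0^T\!\!\int_\Omega\Big(\U\,\partial_t\zeta+\sum_\ell\F_\ell(\U)\,\partial_\ell\zeta\Big)+\int_\Omega\U^0\,\zeta(\cdot,0)=\mathbf 0 .
\]
For a Runge--Kutta method, \eqref{eq:locest} and \eqref{eq:osc0} show by induction that every stage tends to $\U$ in $L^1$. The increment over a time step is a fixed linear combination of Euler increments, whose weighted step sizes add up to $\Delta t$. The same computation applies to each of them.
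\end{proof}

\section{Minimum entropy principle}\label{sec:entropy}

In this section $p=(\gamma-1)\rho e$ with $1<\gamma\le2$. For $A>0$ consider the convex set
\[
G_A=\{\U:\ \rho>0,\ p\ge A\rho^\gamma\}\subset G .
\]
Its invariance is the minimum entropy principle, known for gas dynamics from \cite{Tad} and for a split MHD scheme from \cite{DNT}. As was done for relativistic flows in \cite{Wu21}, we linearize the constraint with one more auxiliary variable. For $\rho^*>0$ put
\[
p^*=A(\rho^*)^\gamma,\qquad H^*=\frac{\gamma p^*}{(\gamma-1)\rho^*},\qquad \bn_A=\bn^*-H^*(1,0,\dots,0)^\top,
\]
and define $\varphi_A(\U)=\varphi(\U)-H^*\rho+p^*$. The function $H^*\rho-p^*$ is the tangent to $A\rho^\gamma/(\gamma-1)$ at $\rho^*$. By \eqref{eq:phi}, a state with $\rho>0$ therefore lies in $G_A$ if and only if $\varphi_A\ge0$ for all $\rho^*,\bv^*,\B^*$.

We obtain an analogue of Lemma~\ref{lem:Wu} by treating $\sqrt{2p}$ as a fourth magnetic component. Put $\Y=(\B,\sqrt{2p})\in\mathbb R^4$, so that $p_{\rm tot}=\frac12|\Y|^2$, and define
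\[
\alpha_\ell^{\rm ent}(\U^+,\U^-)=\max_\pm|v_\ell^\pm|+\max_\pm\frac{|\Y^\pm|}{\sqrt{\rho^\pm}}+\frac{|\Y^+-\Y^-|}{\sqrt{\rho^+}+\sqrt{\rho^-}} .
\]
This speed does not depend on $A$. It exceeds $\alpha_\ell$, because $\mathcal C_s^2=(\gamma-1)p/(2\rho)<2p/\rho$.

\begin{lemma}\label{lem:ent}
Let $\U^\pm\in G_A$ and $a\ge\alpha_\ell^{\rm ent}(\U^+,\U^-)$. Then for all $\rho^*,\bv^*,\B^*$,
\[
\varphi_A(\U^+)+\varphi_A(\U^-)-\frac{\F_\ell(\U^+)-\F_\ell(\U^-)}{a}\cdot\bn_A+\frac{B_\ell^+-B_\ell^-}{a}\,\bv^*\cdot\B^*\ge0 .
\]
\end{lemma}

\begin{proof}
For $\U\in G_A$ put $\bu=(\bv-\bv^*,0)\in\mathbb R^4$, $\Y^*=(\B^*,\sqrt{2p^*})$, and $\by=\Y-\Y^*$. The bound $A\rho^\gamma\le p$ and the weighted arithmetic--geometric mean inequality give
\[
H^*\rho\le\frac\gamma{\gamma-1}\,p^{\frac{2-\gamma}\gamma}\big(\sqrt{pp^*}\big)^{\frac{2(\gamma-1)}\gamma}\le\frac{2-\gamma}{\gamma-1}\,p+2\sqrt{pp^*}.
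\]
Hence $\cE(\U)-H^*\rho+p^*\ge(\sqrt p-\sqrt{p^*})^2$, and \eqref{eq:phi} yields
\begin{equation}\label{eq:coercive}
\varphi_A(\U)\ge\tfrac12\rho|\bu|^2+\tfrac12|\by|^2 .
\end{equation}
Write the flux as $\F_\ell=v_\ell\U+p_{\rm tot}(0,\be_\ell,\mathbf 0,v_\ell)^\top-B_\ell(0,\B,\bv,\bv\cdot\B)^\top$. Using $\U\cdot\bn_A=\varphi_A-\frac12|\Y^*|^2$ and $\frac12|\Y|^2-\frac12|\Y^*|^2=\Y\cdot\by-\frac12|\by|^2$, we find
\begin{gather*}
\F_\ell(\U)\cdot\bn_A=q+B_\ell\,\bv^*\cdot\B^*-\tfrac12v_\ell^*|\Y^*|^2,\\
q:=v_\ell\big(\varphi_A-\tfrac12|\by|^2\big)+\tfrac12v_\ell^*|\by|^2+\by\cdot(u_\ell\Y-Y_\ell\bu).
\end{gather*}
It therefore suffices to show that $q^+-q^-\le\alpha_\ell^{\rm ent}(\varphi_A^++\varphi_A^-)$.

Lagrange's identity gives $|u_\ell\Y-Y_\ell\bu|\le|\bu||\Y|$. Let $\bar v_\ell$ be the weighted mean in Lemma~\ref{lem:Wu}, so that $|\bar v_\ell|\le\max_\pm|v_\ell^\pm|$. By \eqref{eq:coercive}, each of the two states satisfies
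\[
\Big|q-\tfrac12(v_\ell^*-\bar v_\ell)|\by|^2\Big|\le\Big(\max_\pm|v_\ell^\pm|+\frac{|\Y|}{\sqrt\rho}\Big)\varphi_A .
\]
Since $\by^+-\by^-=\Y^+-\Y^-$, the remaining part of $q^+-q^-$ obeys
\begin{align*}
\tfrac12|v_\ell^*-\bar v_\ell|\,\big||\by^+|^2-|\by^-|^2\big|
&\le\frac{|\Y^+-\Y^-|}{\sqrt{\rho^+}+\sqrt{\rho^-}}\cdot\frac{\big(\sqrt{\rho^+}|\bu^+|+\sqrt{\rho^-}|\bu^-|\big)\big(|\by^+|+|\by^-|\big)}2\\
&\le\frac{|\Y^+-\Y^-|}{\sqrt{\rho^+}+\sqrt{\rho^-}}\,(\varphi_A^++\varphi_A^-),
\end{align*}
again by \eqref{eq:coercive}. Adding these bounds completes the proof.
\end{proof}

\begin{theorem}[Minimum entropy principle for the new CDG method]\label{thm:entropy}
Replace $G$ by $G_A$ in the definitions of $\mathbb A^C$, $\mathbb A^D$, and troubled cells. Replace $G^\epsilon$ by $G^\epsilon\cap G_A$ in \eqref{eq:sK}, and $\alpha_\ell$ by $\alpha_\ell^{\rm ent}$ in \eqref{eq:speed}. Then Theorem~\ref{thm:main} remains true, with $G_0$ in its last assertion a compact subset of the interior of $G_A$. In particular, a bound $p\rho^{-\gamma}\ge A$ at all nodes persists at every time level.
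\end{theorem}

\begin{proof}
If the states in Lemma~\ref{lem:avg} lie in $G_A$, then
\[
(\gamma-1)\cE(\V)\ge A\sum_n\omega_n^0\rho_n^\gamma\ge A\rho(\V)^\gamma .
\]
Thus Steps 1 and 3 preserve $G_A$. In Step 2 the density is positive as before, and \eqref{eq:LFconvex}, Lemma~\ref{lem:ent}, and \eqref{eq:DDF} give $\varphi_A(\widehat\U_K)\ge(1-\lambda)\varphi_A(\widetilde\U_K)\ge0$. Hence $\cL\U^D$ takes values in $G_A$. Lemmas~\ref{lem:flux} and~\ref{lem:loc} are unaffected, and $G^\epsilon\cap G_A$ is closed and convex. The proof of Theorem~\ref{thm:main} now applies with $\partial G_A$ in place of $\partial G$.
\end{proof}

\section{Conclusions}\label{sec:con}

Explicit CDG schemes of any degree for ideal MHD can be pointwise positive, globally DF, and conservative at once, under a CFL condition that does not depend on the degree. No source term, auxiliary evolved field, or energy correction is needed. The key step is to average each magnetic component together with its own energy, which makes DF-preserving averaging compatible with both positivity and conservation.

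The analysis is confined to uniform periodic Cartesian meshes, and it uses their tensor structure. It does not give an error estimate that is uniform near vacuum, and the limiter is not designed to suppress oscillations that remain admissible. Physical boundaries, unstructured meshes, and a computational assessment of the schemes remain to be studied.

\end{document}
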